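\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Id}{\mathrm I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

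\title{Sharp Stability of Mean-Field Variational Inference\\ in All Wasserstein Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For strongly log-concave targets, the optimizer of mean-field variational inference (MFVI) is known to be Lipschitz in the 2-Wasserstein distance with respect to the gradient of the potential. We determine the Lipschitz constant in the $p$-Wasserstein distance, up to universal factors, for every $p\in[1,\infty]$, every condition number $\kappa>1$ and every dimension $d\ge3$. In units of the inverse log-concavity parameter, it is
\[
1+\kappa^{\frac12-\frac1r}\sqrt{\min\{d,\ r/\log(\kappa r)\}},\qquad r=\max\{p,\,p/(p-1)\}.
\]
Hence stability is dimension-free exactly when $1<p<\infty$, and free of the condition number exactly when $p=2$. The bound available so far was of order $\kappa d^{(p-1)/2}$ and required $2\le p<\infty$. We also prove a stability bound in relative entropy with the optimal dimension-free constant, and deduce Bernstein--von Mises estimates for MFVI. The proofs express the difference of two optimizers through a self-adjoint linear operator and estimate its norm on $L^p$.
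\end{abstract}

\section{Introduction}

Let $\pi\propto e^{-V}$ be a probability measure on $\R^d$. Mean-field variational inference (MFVI) replaces $\pi$ by a product measure that is closest in Kullback--Leibler divergence,
\begin{equation}\label{eq:MFVI}
\nu^*\in\operatorname*{arg\,min}_{\nu\in\mathcal P(\R)^{\otimes d}}\KL(\nu\,\|\,\pi).\tag{MFVI}
\end{equation}
Lacker, Mukherjee and Yeung \cite{LMY} showed that $\nu^*$ is unique when $V$ is $\alpha$-strongly convex. Sheng, Wu, Gonz\'alez-Sanz and Nutz \cite{SWGN} then proved that it is stable: if $\tilde\nu^*$ is the optimizer for a second strongly convex potential $\tilde V$, then
\begin{equation}\label{eq:question}
\cW_p(\tilde\nu^*,\nu^*)\le\frac L\alpha\,\|\nabla\tilde V-\nabla V\|_{L^p(\tilde\nu^*)}
\end{equation}
holds with $p=2$ and $L=1$. This constant is attained by translating a Gaussian. For $2<p<\infty$ and potentials with condition number $\kappa$, they obtained \eqref{eq:question} with
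\begin{equation}\label{eq:old}
L=d^{\frac{p-2}2}\big(1+\sqrt d\,\kappa\big),
\end{equation}
see \cite[Section~2.3]{SWGN}. We know of no improvement of \eqref{eq:old}, and of no such inequality for $p<2$ or $p=\infty$.

These exponents matter when MFVI is used for Bayesian inference \cite{BKM,GBJ}. Large $p$ controls higher moments and tails of the variational posterior, and small $p$ gives less weight to large perturbations on rare events. For the targets themselves, the analogue of \eqref{eq:question} holds with $L=1$ at both ends of the range; see \cite{HCKB} for $p\in\{1,2\}$ and \cite{KMP} for $p=\infty$. One would therefore like \eqref{eq:question} to hold for all $p$ with a universal constant. We show that this is false, and we find the correct constant.

The other quantitative work on MFVI closest to ours keeps the target fixed and studies dynamics or algorithms in $\cW_2$ or in the value of the objective. Lacker \cite{Lacker} proved a log-Sobolev inequality on the set of product measures. Algorithms for log-concave targets are analyzed in \cite{AL,JCP}. More recently, Caprio, Corenflos and Power \cite{CCP} obtained contraction of coordinate ascent without global log-concavity, and Nguyen and Vu \cite{NV} bounded the error of a particle scheme in terms of a convexity defect.

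\paragraph{Methodology} As in \cite{JCP,SWGN}, we represent a product measure by its monotone transport map. Subtracting the optimality conditions of two problems gives a linear equation for the difference of the maps, a variant of the bilinear relation in \cite[Section~5]{SWGN}. We freeze its coefficients and study the solution operator. This operator is self-adjoint, which reduces $p<2$ to $p>2$. For $p>2$, the main observation is that the force exerted on one coordinate by all the others is bounded \emph{pointwise} by their $L^2$ norm, because they are independent of it. A maximum principle and a Rosenthal inequality then remove the dimension, and the Gaussian log-Sobolev inequality gains a logarithm. For the lower bound, we construct a target in which a small shift of the bulk moves the tails of many coordinates by a large amount.

\paragraph{Results} Theorem~\ref{th:upper} proves \eqref{eq:question} for all $p\in[1,\infty]$ with $L$ of the order displayed in the abstract. Theorem~\ref{th:sharp} shows that this order is optimal in $p$, $\kappa$ and $d\ge3$ simultaneously. For example, at $p=4$ the constant $\kappa d^{3/2}$ of \eqref{eq:old} becomes $\kappa^{1/4}/\sqrt{\log(2\kappa)}$. At the cost of a factor $\sqrt{\log(e\kappa)}$, the perturbed potential $\tilde V$ need not be convex at all. Theorem~\ref{th:KL} gives a sharp dimension-free bound in relative entropy. Proposition~\ref{pr:LSI} shows that the convexity parameter $\alpha$ cannot be replaced by a log-Sobolev constant.

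\paragraph{Organization} Section~\ref{se:notation} fixes notation and recalls the facts we use. Section~\ref{se:results} states the results, and Section~\ref{se:appl} applies them to the Bernstein--von Mises theorem. The upper bounds are proved in Section~\ref{se:upper} and the lower bounds in Section~\ref{se:lower}. Section~\ref{se:tech} contains two technical lemmas.

\subsection{Notation and Preliminaries}\label{se:notation}

We write $|\cdot|$ for the Euclidean norm. Both the Wasserstein distance $\cW_p$ and the $L^p$ norm of a vector field are taken with respect to $|\cdot|$, and $p'$ is the exponent conjugate to $p$. The letters $c,C$ denote positive universal constants that may change from line to line. Measures are identified with their densities. For $0<\alpha\le\beta$, let
\[
\cV(\alpha,\beta):=\{V\in\cC^2(\R^d):\ \alpha\Id\preceq\nabla^2V\preceq\beta\Id\}.
\]
The following is a special case of \cite[Theorem~1.1]{LMY}.

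\begin{theorem}[Existence and uniqueness]\label{th:LMY}
For $V\in\cV(\alpha,\beta)$, the problem \eqref{eq:MFVI} has a unique solution $\nu^*=\bigotimes_i\nu_i^*$. It is $\alpha$-log-concave and satisfies $\nu_i^*(x_i)\propto\exp(-\int V\dd\nu^*_{-i})$ for all $i$, where $\nu^*_{-i}=\bigotimes_{j\ne i}\nu^*_j$.
\end{theorem}

We use optimality only through the differentiated form of this equation. Given $V\in\cC^1(\R^d)$, call a product measure $\nu$ \emph{stationary for $V$} if it has a finite first moment, $\nabla V\in L^1(\nu)$, and $\nu_i=e^{-U_i}$ with $U_i:\R\to\R$ locally absolutely continuous and
\begin{equation}\label{eq:stat}
U_i'(x_i)=\int\partial_iV(x)\,\nu_{-i}(\mathrm dx_{-i})\qquad\text{for a.e. }x_i\text{ and all }i.
\end{equation}
If $V$ is $\alpha$-strongly convex, then so is each $U_i$. For $V\in\cV(\alpha,\beta)$, differentiating under the integral shows that $\nu^*$ is stationary and that $U_i''=\int\partial_{ii}V\dd\nu^*_{-i}\in[\alpha,\beta]$.

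Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\cI=\varphi\circ\Phi^{-1}$. We use three classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $\mu=e^{-U}$ be a probability measure on $\R$ with quantile function $Q$. If $U$ is $\alpha$-strongly convex, then $\mu\circ Q\ge\sqrt\alpha\,\cI$ and $\mu$ has variance at most $1/\alpha$. If moreover $U''\le\beta$, then $\mu\circ Q\le\sqrt\beta\,\cI$. This is Caffarelli's contraction theorem in dimension one \cite{Caf,CP}.
\item\label{F2} For locally absolutely continuous $\zeta\in L^2(0,1)$, we have $\Ent(\zeta^2)\le2\int_0^1\cI^2(\zeta')^2$, where $\Ent(F)=\int F\log(F/\int F)$. This is the Gaussian log-Sobolev inequality \cite{BGL} in the variable $u=\Phi(x)$.
\item\label{F3} Every coordinate $X_i$ of a random vector with a log-concave density satisfies $\mathbb P(X_i\ge\E X_i)\ge1/e$; see \cite[Section~5]{LV}.
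\end{enumerate}

\section{Main Results}\label{se:results}

\subsection{Lipschitz Stability}

For $p\in[1,\infty]$, $\kappa\ge1$ and $d\ge1$, set
\begin{equation}\label{eq:Lambda}
r:=\max\{p,p'\},\qquad N:=\min\Big\{d,\frac r{\log(\kappa r)}\Big\},\qquad \Lambda_p(\kappa,d):=1+\kappa^{\frac12-\frac1r}\sqrt N,
\end{equation}
with $N=d$ if $r=\infty$. Note that $\frac12-\frac1r=|\frac12-\frac1p|$.

\begin{theorem}\label{th:upper}
Let $V\in\cV(\alpha,\beta)$ have MFVI optimizer $\nu^*$, and put $\kappa=\beta/\alpha$. Let $\tilde\nu$ be stationary for some $\tilde V\in\cC^1(\R^d)$. Then, for every $p\in[1,\infty]$,
\begin{equation}\label{eq:main}
\cW_p(\tilde\nu,\nu^*)\le\frac L\alpha\,\|\nabla\tilde V-\nabla V\|_{L^p(\tilde\nu)}
\end{equation}
holds with the following constants.
\begin{enumerate}[label=(\roman*)]
\item $L=C\Lambda_p(\kappa,d)$ if $\tilde V$ is $\alpha$-strongly convex.
\item $L=C\big(\Lambda_p(\kappa,d)+\kappa^{|\frac12-\frac1p|}\big)$ in general.
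\item $L=1$ if $p=2$. This remains true if $V$ is only $\cC^1$ and $\alpha$-strongly convex and $\nu^*$ is stationary for $V$, provided that $\nu^*,\tilde\nu$ have finite second moments, $\nabla V\in L^2(\nu^*)$ and $\nabla\tilde V\in L^2(\tilde\nu)$.
\end{enumerate}
\end{theorem}

Part (iii) is the inequality of \cite{SWGN}, stated without convexity of $\tilde V$; we include it for completeness. Since $1/N\le\log(e\kappa)$, the constant in (ii) exceeds the one in (i) by a factor of at most $C\sqrt{\log(e\kappa)}$.

\begin{remark}
The proof shows that the field $\nabla\tilde V-\nabla V$ in \eqref{eq:main} may be replaced by the field with components $\int\partial_i(\tilde V-V)\dd\tilde\nu_{-i}$. For $p=2$, the squared norm of this field is the projected Fisher information of \cite{Lacker}. In this form, Theorem~\ref{th:upper} is an $L^p$ transport--information inequality for product measures.
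\end{remark}

To state the optimality of (i), let $L_p(\kappa,d)$ be the smallest $L$ such that \eqref{eq:question} holds for all $\alpha>0$ and all $V,\tilde V\in\cV(\alpha,\kappa\alpha)$ on $\R^d$.

\begin{theorem}\label{th:sharp}
For all $p\in[1,\infty]$, $\kappa>1$ and $d\ge3$,
\[
c\,\Lambda_p(\kappa,d)\le L_p(\kappa,d)\le C\,\Lambda_p(\kappa,d).
\]
\end{theorem}

Writing $\asymp$ for equality up to universal factors, we read off the following for $\kappa>1$ and $d\ge3$.
\begin{enumerate}[label=(\alph*)]
\item $L_p(\kappa,d)$ is bounded in $d$ if and only if $1<p<\infty$. At the endpoints, $L_1(\kappa,d)\asymp L_\infty(\kappa,d)\asymp\sqrt{\kappa d}$.
\item $L_p(\kappa,d)$ is bounded in $\kappa$ if and only if $p=2$. For fixed $p\in(1,\infty)\setminus\{2\}$, it grows like $\kappa^{|1/2-1/p|}/\sqrt{\log\kappa}$. So the smoothness assumption in Theorem~\ref{th:upper} cannot be dropped for any $p\ne2$.
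\end{enumerate}

\begin{remark}
One has $L_p=1$ if $\kappa=1$, as the optimizers are then translates of each other, and also if $d=1$, as $Z=0$ in the proof of Proposition~\ref{pr:op}. We do not determine the order of $L_p(\kappa,2)$: the upper bound applies, but our example needs three coordinates. Nor do we claim that the additional term in Theorem~\ref{th:upper}(ii) is necessary.
\end{remark}

It is suggested in \cite[Section~4.2]{SWGN} that strong convexity might be relaxed to a condition in the spirit of a log-Sobolev inequality. The log-Sobolev inequality itself does not suffice, even for log-concave targets.

\begin{proposition}\label{pr:LSI}
For every $K\ge1$ there are strongly convex potentials $V\ne\tilde V$ on $\R^2$ with bounded Hessians such that both targets satisfy a log-Sobolev inequality with a universal constant, while
\[
\cW_2(\tilde\nu^*,\nu^*)\ge\tfrac K6\|\nabla\tilde V-\nabla V\|_{L^2(\tilde\nu^*)}>0.
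\]
\end{proposition}

\subsection{Stability in Relative Entropy}

By Talagrand's inequality, relative entropy with respect to $\nu^*$ controls $\cW_2$, and by Pinsker's inequality it controls total variation. It too obeys a dimension-free bound.

\begin{theorem}\label{th:KL}
Let $V\in\cV(\alpha,\beta)$ have MFVI optimizer $\nu^*$, and let $\tilde\nu$ be stationary for some $\tilde V\in\cC^1(\R^d)$. Then
\[
\KL(\tilde\nu\,\|\,\nu^*)\le\frac\beta{2\alpha^2}\|\nabla\tilde V-\nabla V\|^2_{L^2(\tilde\nu)}.
\]
No smaller constant is valid in all dimensions.
\end{theorem}

\subsection{Methodology: The Secant Operator}\label{se:method}

All statements are invariant under the scaling $x\mapsto\sqrt\alpha\,x$, so in the proofs we take $\alpha=1$ and $\beta=\kappa$. Equip $\Omega=(0,1)^d$ with Lebesgue measure. Let $\E$ and $\|\cdot\|_p$ denote the expectation and the norms on $\Omega$, and let $\E_i$ be the conditional expectation given $u_i$.

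Let $w_i:(0,1)\to(0,\infty)$ be bounded and continuous, and let $A$ be a measurable field of symmetric matrices on $\Omega$ with $\Id\preceq A\preceq\kappa\Id$. Put
\[
\cE_i(\zeta,\eta)=\int_0^1w_i\,\zeta'\eta',\qquad \cD_i=\{\zeta\in L^2(0,1)\text{ locally absolutely continuous}:\cE_i(\zeta,\zeta)<\infty\}.
\]
Let $\cD$ be the space of fields $R(u)=(R_1(u_1),\dots,R_d(u_d))$ with $R_i\in\cD_i$, and write $\cE(R)=\sum_i\cE_i(R_i,R_i)$. It is a Hilbert space for the inner product
\[
B(R,\zeta)=\sum_i\cE_i(R_i,\zeta_i)+\E\ip{AR}\zeta .
\]
For $H\in L^2(\Omega;\R^d)$, define $\cG H\in\cD$ by
\begin{equation}\label{eq:G}
B(\cG H,\zeta)=\E\ip H\zeta\qquad\text{for all }\zeta\in\cD.
\end{equation}
The operator $\cG$ is self-adjoint on $L^2(\Omega;\R^d)$. Taking $\zeta=\cG H$ gives the energy estimate
\begin{equation}\label{eq:energy}
\cE(\cG H)+\|\cG H\|_2^2\le\|H\|_2\|\cG H\|_2\le\|H\|_2^2 .
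\end{equation}

In the setting of Theorem~\ref{th:upper}, let $Q_i,\tilde Q_i$ be the quantile functions of $\nu_i^*,\tilde\nu_i$, and let $Q(u)=(Q_i(u_i))_i$ and $\tilde Q(u)=(\tilde Q_i(u_i))_i$. Set
\begin{equation}\label{eq:data}
\begin{gathered}
S=\tilde Q-Q,\qquad G=(\nabla V-\nabla\tilde V)\circ\tilde Q,\qquad m_i=\nu_i^*\circ Q_i,\qquad\tilde m_i=\tilde\nu_i\circ\tilde Q_i,\\
w_i=m_i\tilde m_i,\qquad A=\int_0^1\nabla^2V(Q+tS)\dd t .
\end{gathered}
\end{equation}
We call the resulting $\cG$ the \emph{secant operator} of the pair. Lemma~\ref{le:repr} shows that $S=\cG G$, with no linearization error. As $(Q,\tilde Q)$ is a coupling of the two measures, it remains to bound $\cG$ on $L^p$.

\section{Application: Bernstein--von Mises Estimates}\label{se:appl}

Bernstein--von Mises theorems for MFVI in low-dimensional models were proved in \cite{WB,HY}, and a high-dimensional version in $\cW_2$ is given in \cite[Section~3.2]{SWGN}. The argument of the latter now gives every finite exponent, as well as relative entropy.

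\begin{corollary}
Let $f_n\in\cV(\alpha,\beta)$ have minimizer $x_n^*$, and let $\nabla^2f_n$ be $\ell_n$-Lipschitz in operator norm. Let $\nu_n^*$ be the MFVI optimizer for $\pi_n\propto e^{-nf_n}$. Let $\gamma_n=\cN(x_n^*,D_n^{-1})$, where $D_n$ is the diagonal part of $n\nabla^2f_n(x_n^*)$. Then, for $1\le p<\infty$,
\[
\cW_p(\gamma_n,\nu_n^*)\le C\Lambda_p(\beta/\alpha,d)\,\frac{\ell_n(d+p)}{\alpha^2n},\qquad \KL(\gamma_n\,\|\,\nu_n^*)\le\frac{\beta\ell_n^2\,d(d+2)}{8\alpha^4n}.
\]
In particular, if $\alpha,\beta$ are fixed and $\ell_n$ is bounded, the total variation distance between $\nu_n^*$ and $\gamma_n$ tends to zero whenever $d^2/n\to0$.
\end{corollary}

\begin{proof}
Let $V=nf_n$, and let $\tilde V$ be its second-order Taylor polynomial at $x_n^*$. Both belong to $\cV(n\alpha,n\beta)$, the measure $\gamma_n$ is stationary for $\tilde V$, and $|\nabla V-\nabla\tilde V|\le\frac12n\ell_n|x-x_n^*|^2$. Under $\gamma_n$, the last quantity is dominated by $\frac{\ell_n}{2\alpha}\chi_d^2$. The $j$-th moment of $\chi^2_d$ is $d(d+2)\cdots(d+2j-2)$, so its $L^p$ norm is at most $d+2p$. Now apply Theorems~\ref{th:upper}(i) and~\ref{th:KL}.
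\end{proof}

\section{Proof of the Upper Bounds}\label{se:upper}

We first estimate $\cG$ for general coefficients, then identify $S$ with $\cG G$, and finally deduce Theorems~\ref{th:upper} and~\ref{th:KL}.

\subsection{The Secant Operator on $L^p$}

\begin{proposition}\label{pr:op}
Let $p\in[1,\infty]$ and let $H:\Omega\to\R^d$ be bounded. Then $\cG H$ is bounded and
\[
\|\cG H\|_p\le C\big(\Lambda_p(\kappa,d)+\kappa^{\frac12-\frac1r}\big)\|H\|_p .
\]
If $w_i\ge\cI^2$ for all $i$, then $\|\cG H\|_p\le C\Lambda_p(\kappa,d)\|H\|_p$.
\end{proposition}

\begin{proof}
By self-adjointness and duality against bounded fields, it suffices to treat $p=r\ge2$. Let $\|H\|_r\le1$, and write
\[
R=\cG H,\qquad b=\kappa^{\frac12-\frac1r},\qquad [R]_r=\Big(\sum_i\|R_i\|_r^r\Big)^{1/r}.
\]

\emph{Step 1: Decoupling the coordinates.} Let $a_i=\E_iA_{ii}\in[1,\kappa]$. Let $Y\in\cD$ solve \eqref{eq:G} with $A$ replaced by its diagonal part, and set $Z=(R-Y)/2$. By \eqref{eq:energy}, applied to $R$ and to $Y$,
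\begin{equation}\label{eq:energyZ}
\|R\|_2\le1,\qquad\cE(Z)+\|Z\|_2^2\le1 .
\end{equation}
For all $\zeta\in\cD_i$,
\begin{equation}\label{eq:YZ}
\cE_i(Y_i,\zeta)+\int a_iY_i\zeta=\int(\E_iH_i)\zeta,\qquad \cE_i(Z_i,\zeta)+\int a_iZ_i\zeta=\int h_i\zeta,
\end{equation}
where $h_i=-\frac12\E_i\sum_{j\ne i}A_{ij}R_j$. Let $R_{-i}$ be $R$ with its $i$-th entry set to zero. The Cauchy--Schwarz inequality for the form $A$ gives $|\ip{Ae_i}{R_{-i}}|\le\sqrt{\kappa A_{ii}}\,|R_{-i}|$. Since $R_{-i}$ is independent of $u_i$, we have $\E_i|R_{-i}|^2\le\|R\|_2^2\le1$. Therefore
\begin{equation}\label{eq:key}
|h_i|\le\sqrt{\kappa a_i}\qquad\text{almost everywhere.}
\end{equation}

Suppose that $X\in\cD_i$ solves an equation as in \eqref{eq:YZ} whose source $h$ satisfies $|h|\le ta_i$. Testing with $(X-t)_+$ gives $\int a_i(X-t)_+^2\le0$, and the same holds for $-X$. Thus $|X|\le t$. In particular,
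\[
|Y_i|\le\|H_i\|_\infty,\qquad|Z_i|\le\sqrt\kappa .
\]
Hence $R$ is bounded. If $r=\infty$, we obtain $\|R\|_\infty\le3\sqrt{\kappa d}$, which is the claim.

Let $r<\infty$ from now on. Testing the first equation in \eqref{eq:YZ} with $|Y_i|^{r-2}Y_i$ gives $\|Y_i\|_r\le\|H_i\|_r$, so $[Y]_r\le\|H\|_r\le1$. Moreover, $[Z]_r^r\le\kappa^{r/2-1}\|Z\|_2^2\le b^r$. Hence
\begin{equation}\label{eq:bracket}
[R]_r\le1+2[Z]_r\le3b .
\end{equation}

\emph{Step 2: Summing over the coordinates.} H\"older's inequality and \eqref{eq:bracket} give $\|R\|_r\le3b\sqrt d$. As the $R_i$ are independent, Lemma~\ref{le:ros} also gives $\|R\|_r\le Cb\,(1+r/\log(3br))^{1/2}$. Here $r/\log(3br)\le4$ if $r\le4$, and $\log(3br)\ge\frac14\log(\kappa r)$ if $r\ge4$. Thus
\[
\|R\|_r\le Cb\,(1+\sqrt N),
\]
which is the first claim. If $r\ge\log\kappa$, then $N\ge1/2$ and the second claim follows as well.

\emph{Step 3: Gaining a logarithm.} Assume that $2\le r<\log\kappa$ and $w_i\ge\cI^2$. By \ref{F2}, $\Ent(\zeta^2)\le2\cE_i(\zeta,\zeta)$ on $\cD_i$. Apply the inequality $y\log(e+y)\le y\log y+e$ to $y=Z_i^2/\|Z_i\|_2^2$, for those $i$ with $Z_i\neq0$. Using $\|Z_i\|_2\le1$ and \eqref{eq:energyZ}, we get
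\begin{equation}\label{eq:LlogL}
\sum_i\int Z_i^2\log(e+Z_i^2)\le\sum_i\big(\Ent(Z_i^2)+e\|Z_i\|_2^2\big)\le3 .
\end{equation}
Let $\tau^2=\kappa/\log\kappa\ge\sqrt\kappa$, and let $q_i$ be the measure of $\{|Z_i|>\tau\}$. By \eqref{eq:LlogL}, $\sum_iq_i\le6/\kappa$. As $\log\kappa>2$, this implies $\log(1/q_i)\ge\frac1{10}\log\kappa$.

We first bound the part of $Z$ below $\tau$. For $0\le y\le\tau^2$,
\[
\frac{y^{r/2-1}}{\log(e+y)}\le2+\frac{4\tau^r}\kappa .
\]
This is clear for $y\le1$. For $y=e^t\ge1$, the left side is at most $2e^{(r/2-1)t}/(1+t)$, which is convex in $t$ and so is largest at $t=0$ or $t=\log\tau^2$. With \eqref{eq:LlogL}, we conclude that
\begin{equation}\label{eq:low}
\sum_i\int\min\{|Z_i|,\tau\}^r\le6+12\tau^r/\kappa .
\end{equation}

Next, let $X_i=(|Z_i|-\tau)_+$, and suppose that $q_i>0$. Test the second equation in \eqref{eq:YZ} with $\zeta=\operatorname{sign}(Z_i)X_i^{r-1}$. Since $X_i$ vanishes off a set of measure $q_i$, Jensen's inequality gives
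\[
\cE_i(Z_i,\zeta)=\frac{4(r-1)}{r^2}\cE_i(X_i^{r/2},X_i^{r/2})\ge\frac1r\Ent(X_i^r)\ge\frac{\log(1/q_i)}r\|X_i\|_r^r .
\]
On the other hand, \eqref{eq:key} and H\"older's inequality give
\[
\cE_i(Z_i,\zeta)\le\int_{\{X_i>0\}}\big(\sqrt{\kappa a_i}\,X_i-a_iX_i^2\big)X_i^{r-2}\le\frac\kappa4\,q_i^{2/r}\|X_i\|_r^{r-2}.
\]
Hence $\|X_i\|_r^r\le(3r\tau^2)^{r/2}q_i$. Summing over $i$ and using \eqref{eq:low}, we obtain
\[
[R]_r\le1+2[Z]_r\le Cb_1,\qquad b_1:=1+\sqrt r\,\tau\kappa^{-1/r}=1+b\sqrt{r/\log\kappa}.
\]
Now $r/\log(b_1r)\le8$. This is clear for $r\le4$, and for $r\ge4$ it follows from $b_1\ge2\kappa^{1/4}/\sqrt{\log\kappa}\ge\kappa^{1/8}$. Lemma~\ref{le:ros} therefore gives $\|R\|_r\le Cb_1$. Finally, $N\ge r/(2\log\kappa)$ in the present range, so $b_1\le\sqrt2\,\Lambda_p(\kappa,d)$.
\end{proof}

\subsection{The Equation for the Difference of Two Optimizers}

We use the notation \eqref{eq:data}. The functions $Q_i,\tilde Q_i$ are $\cC^1$ with derivatives $1/m_i$ and $1/\tilde m_i$. By \eqref{eq:stat},
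\[
m_i'=-\E_i[\partial_iV(Q)],\qquad\tilde m_i'=-\E_i[\partial_i\tilde V(\tilde Q)],
\]
and these derivatives are integrable. So $m_i,\tilde m_i$ are absolutely continuous on $[0,1]$. They vanish at $0$ and $1$, because the densities are integrable. In particular, $w_i$ is bounded, continuous and positive on $(0,1)$. The function $J_i:=m_i-\tilde m_i$ satisfies
\begin{equation}\label{eq:flux}
J_i=w_iS_i',\qquad J_i(0)=J_i(1)=0,\qquad J_i'=\E_i\big[\partial_iV(\tilde Q)-\partial_iV(Q)-G_i\big].
\end{equation}
So far, only stationarity has been used. For $V\in\cV(1,\kappa)$, the last identity reads $J_i'=\E_i[(AS-G)_i]$.

\begin{lemma}\label{le:repr}
For every bounded $H:\Omega\to\R^d$, we have $\E\ip SH=\E\ip G{\cG H}$. In particular, $S=\cG G$ if $G\in L^2$.
\end{lemma}

\begin{proof}
The field $R=\cG H$ is bounded by Proposition~\ref{pr:op}. Let $F_i=w_iR_i'$. Testing \eqref{eq:G} with $\zeta(u_i)e_i$ for $\zeta\in\cC^1[0,1]$ shows that
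\[
F_i'=\E_i[(AR-H)_i],\qquad F_i(0)=F_i(1)=0 .
\]
Thus $|F_i(u)|$ is at most a multiple of $\min\{u,1-u\}$. Since $Q_i$ and $\tilde Q_i$ are monotone and integrable, $\min\{u,1-u\}S_i(u)\to0$ at both endpoints. Hence $F_iS_i$ vanishes at the endpoints, and so does $J_iR_i$ by \eqref{eq:flux}. As $J_iR_i'=F_iS_i'$,
\[
\int_0^1(J_i'R_i-F_i'S_i)=\big[J_iR_i-F_iS_i\big]_0^1=0 .
\]
Summing over $i$ gives $\E\ip{AS-G}R=\E\ip{AR-H}S$. The terms containing $A$ cancel by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}

We may assume that $G\in L^p$. By Lemma~\ref{le:repr},
\[
\cW_p(\tilde\nu,\nu^*)\le\|S\|_p=\sup_H\E\ip G{\cG H}\le\|G\|_p\,\sup_H\|\cG H\|_{p'},
\]
where $H$ ranges over bounded fields with $\|H\|_{p'}\le1$. Here $\|G\|_p=\|\nabla\tilde V-\nabla V\|_{L^p(\tilde\nu)}$, and $G$ may be replaced by $(\E_iG_i)_i$ because $\cG H\in\cD$. As $\Lambda_p=\Lambda_{p'}$, Proposition~\ref{pr:op} gives (ii). If $\tilde V$ is $1$-strongly convex, then $w_i\ge\cI^2$ by \ref{F1}, and we obtain (i).

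The first assertion of (iii) follows from \eqref{eq:energy}. For the second, let $S_i^n$ be the truncation of $S_i$ at $\pm n$. By \eqref{eq:flux}, $\int J_i'S_i^n=-\int w_i((S_i^n)')^2\le0$. The fields $S$, $\nabla V(Q)$ and $\nabla V(\tilde Q)=G+\nabla\tilde V(\tilde Q)$ are in $L^2$. Letting $n\to\infty$ and summing over $i$, we get
\[
\|S\|_2^2\le\E\ip{\nabla V(\tilde Q)-\nabla V(Q)}S\le\E\ip GS\le\|G\|_2\|S\|_2.\tag*{\qedsymbol}
\]

\subsection{Proof of Theorem~\ref{th:KL}}

We may assume that $G\in L^2$, so that $S=\cG G\in\cD$. Put $t_i=m_i/\tilde m_i$. Then
\[
m_iS_i'=t_i-1,\qquad w_i(S_i')^2=t_i-2+1/t_i\ge t_i-1-\log t_i .
\]
In particular, $t_i$ and $1/t_i$ are integrable. Write $\nu_i^*=e^{-U_i}$. As $U_i''\le\kappa$ and $U_i'(Q_i)=-m_i'$,
\[
\KL(\tilde\nu_i\,\|\,\nu_i^*)=\int_0^1\big(U_i(\tilde Q_i)-U_i(Q_i)-\log t_i\big)\le\int_0^1\Big(-m_i'S_i+\frac\kappa2S_i^2-\log t_i\Big).
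\]
We may integrate the first term by parts. Indeed, $m_i'\in L^2$ gives $m_i(u)=O(\sqrt u)$ as $u\to0$. Also $\sqrt u\,S_i(u)\to0$, because $Q_i,\tilde Q_i$ are monotone and in $L^2$. The same holds at $u=1$. Summing over $i$ and using \eqref{eq:energy}, which includes $\|S\|_2\le\|G\|_2$, we find
\[
\KL(\tilde\nu\,\|\,\nu^*)\le\cE(S)+\frac\kappa2\|S\|_2^2\le\Big(\|G\|_2\|S\|_2-\frac12\|S\|_2^2\Big)+\frac{\kappa-1}2\|S\|_2^2\le\frac\kappa2\|G\|_2^2 .
\]

For optimality, let $\theta=d^{-1/2}(1,\dots,1)$, $V(x)=\frac\kappa2|x|^2-\frac{\kappa-1}2\ip\theta x^2$ and $\tilde V(x)=V(x)-\ip\theta x$. The optimizers are Gaussian with means $0$ and $\theta$, and each marginal has precision $\kappa-(\kappa-1)/d$. Their relative entropy is half of this number, while $\|G\|_2=1$. Let $d\to\infty$.\qed

\section{Proof of the Lower Bounds}\label{se:lower}

The upper bound in Theorem~\ref{th:sharp} is Theorem~\ref{th:upper}(i). Translating a Gaussian gives $L_p(\kappa,d)\ge1$. It remains to prove
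\begin{equation}\label{eq:goal}
L_p(\kappa,d)\ge c\,\kappa^{\frac12-\frac1r}\sqrt N .
\end{equation}
The quantile coupling need not be optimal for $p\ne2$, so we bound $\cW_p$ from below with test functions. We linearize the problem, reduce \eqref{eq:goal} to a property of the tails of the linear response, and then construct potentials with that property.

\subsection{Linear Response}

Fix $V\in\cV(\alpha,\beta)$ with optimizer $\nu=\bigotimes_ie^{-U_i}$. In this section, $\E$ and $\mathbb P$ refer to $\nu$. Call $f\in\cC^2(\R^d)$ \emph{admissible} if $\nabla f$ and $\nabla^2f$ are bounded. On fields $\zeta=(\zeta_i(x_i))_i$ with $\zeta_i\in H^1(\nu_i)$, consider the inner product
\[
\cB(s,\zeta)=\sum_i\E[s_i'\zeta_i']+\E\ip{\nabla^2V\,s}\zeta .
\]
Define $s^f$ by $\cB(s^f,\zeta)=\E\ip{\nabla f}\zeta$ for all such $\zeta$. The quantity
\[
\chi(f,h):=\E\ip{s^f}{\nabla h}=\cB(s^f,s^h)
\]
is symmetric in $f$ and $h$. The next lemma is a special case of the differentiability theorem of \cite{SWGN}; we give a short proof.

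\begin{lemma}\label{le:response}
Let $f,h$ be admissible, and let $\nu^\eps$ be the optimizer for $V-\eps f$. Then $\int h\dd(\nu^\eps-\nu)=\eps\chi(f,h)+o(\eps)$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Take $\alpha=1$, and mark the objects of Section~\ref{se:method} for the pair $(V,V-\eps f)$ by $\eps$. Let $H^\eps=\nabla f(Q+S^\eps)$ and $R^\eps=\cG^\eps H^\eps$. Then $S^\eps=\eps R^\eps$ by Lemma~\ref{le:repr}, and $R^0=s^f\circ Q$ by a change of variables.

By \eqref{eq:energy}, $\|S^\eps\|_2=O(\eps)$. Hence $H^\eps\to H^0$ and $A^\eps\to A^0$ boundedly in measure. By \eqref{eq:flux}, $\tilde m_i^\eps\to m_i$ uniformly. By \ref{F1}, the ratio $w_i^\eps/w_i^0=\tilde m_i^\eps/m_i$ stays bounded away from $0$ and $\infty$. Thus the forms $B^\eps$ have a common domain and are uniformly equivalent. By dominated convergence,
\[
B^\eps(R^\eps-R^0,\zeta)=\int_\Omega\ip{H^\eps-H^0}\zeta+(B^0-B^\eps)(R^0,\zeta)\le o(1)\,B^0(\zeta,\zeta)^{1/2},
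\]
uniformly in $\zeta$. Taking $\zeta=R^\eps-R^0$ gives $S^\eps/\eps\to s^f\circ Q$ in $L^2$. The claim follows by expanding $h(Q+S^\eps)$.
\end{proof}

\begin{lemma}\label{le:dual}
Let $V\in\cV(1,\kappa')$ with $\kappa'<\kappa$. For admissible $f,h$ with $|\nabla f|\le1$,
\[
\chi(f,h)\le L_p(\kappa,d)\,\|\nabla h\|_{L^{r'}(\nu)}.
\]
\end{lemma}

\begin{proof}
Write $L=L_p(\kappa,d)<\infty$. For small $\eps$, the potentials $V$, $V-\eps f$ and $V-\eps h$ lie in $\cV(\alpha_\eps,\kappa\alpha_\eps)$ for some $\alpha_\eps\to1$.

If $p=r$, let $\nu^\eps$ be the optimizer for $V-\eps f$. There is a coupling $(X,X^\eps)$ of $\nu$ and $\nu^\eps$ with $\|X^\eps-X\|_r\le(L+o(1))\eps$. Hence
\[
\int h\dd(\nu^\eps-\nu)\le\|X^\eps-X\|_r\,\Big\|\int_0^1|\nabla h|(X+t(X^\eps-X))\dd t\Big\|_{r'} .
\]
The last factor tends to $\|\nabla h\|_{L^{r'}(\nu)}$, and Lemma~\ref{le:response} gives the claim.

If $p=r'$, let $\nu^\eps$ be the optimizer for $V-\eps h$ instead. Then
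\[
\int f\dd(\nu^\eps-\nu)\le\cW_{r'}(\nu^\eps,\nu)\le(L+o(1))\,\eps\,\|\nabla h\|_{L^{r'}(\nu^\eps)}.
\]
Since $\nu^\eps\to\nu$ weakly and $\chi$ is symmetric, the claim follows again.
\end{proof}

Call $(V,f)$ \emph{cooperative} if $\partial_{ij}V\le0$ for $i\ne j$ and $\partial_if\ge0$ for all $i$. In that case $s=s^f$ has nonnegative components. Indeed, let $s^\pm$ be the componentwise positive and negative parts. Then $\cB(s^+,s^-)=\sum_{i\ne j}\E[\partial_{ij}V\,s_i^+s_j^-]\le0$, so that $\cB(s^-,s^-)\le-\E\ip{\nabla f}{s^-}\le0$. Moreover, for $\zeta\in H^1(\nu_i)$,
\begin{equation}\label{eq:coord}
\int(s_i'\zeta'+U_i''s_i\zeta)\dd\nu_i=\int g_i\zeta\dd\nu_i,\qquad g_i:=\E\Big[\partial_if-\sum_{j\ne i}\partial_{ij}V\,s_j\,\Big|\,x_i\Big],
\end{equation}
and every term in $g_i$ is nonnegative.

\subsection{A Criterion in Terms of Tails}

Fix $p$, $\kappa>1$ and $d\ge3$. With $r$ and $N$ as in \eqref{eq:Lambda}, define
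\[
k=\max\{1,\lfloor N/3\rfloor\},\qquad K=\max\{1,\kappa/4\},\qquad a=\max\{1,(\log K)/r\},
\]
and define $M_0>1$, $M$ and $\ell$ by
\[
\frac{\varphi(M_0)}{M_0}=\frac1{72kK},\qquad M=M_0\sqrt{1+1/a},\qquad\ell=M/a .
\]
Taking logarithms gives $1+\log(kK)\le M_0^2\le2\log(72kK)$. In particular, $a\le\min\{K,M_0^2\}$. We also have $k\le d-2$, and
\begin{equation}\label{eq:param}
\frac ka\ge\frac N6,\qquad\frac{kM^2}{ar}\le C,\qquad(kK)^{k/r}\le CK^{1/r}.
\end{equation}
To check \eqref{eq:param}, note that $k\ge N/6$, which settles the case $r=\infty$. Let $r<\infty$. If $k\ge2$, then $3k\log(\kappa r)\le r$. This gives $a=1$, $k\le r$ and $k\log(kK)\le r$, and \eqref{eq:param} follows. If $k=1$, we use $ar\ge\max\{2,\log K\}$ and the fact that $1/a=r/\log K\ge N$ whenever $a>1$.

\begin{lemma}\label{le:tail}
Let $V\in\cV(1,\kappa')$ with $\kappa'<\kappa$, and let $f$ be admissible with $|\nabla f|\le1$. Suppose that $(V,f)$ is cooperative, that $\nu_1=\dots=\nu_k=e^{-U}$, and that
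\begin{enumerate}[label=(\alph*)]
\item $U''\le2a$ on $\R$, and $U'\le33M$ on $[M,M+15\ell]$;
\item $e^{-U(x)}\ge\varphi(x)\exp(-3-a(x-M)^2)$ for $x\ge M$;
\item $g_i\ge\sqrt{Ka}/12$ on $[M+14\ell,\infty)$ for $i=1,\dots,k$.
\end{enumerate}
Then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: The response is large in the tail.} Fix a nondecreasing $\theta\in\cC^2(\R)$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. For $\sigma>0$, let $\underline s(x)=\sigma\theta((x-M)/\ell-14)$. By (a) and $a\le M^2$,
\[
-\underline s''+U'\underline s'+U''\underline s\le C\sigma\big(\ell^{-2}+M/\ell+a\big)\le C\sigma a ,
\]
and the left side vanishes below $M+14\ell$. By (c), we can choose $\sigma=c\sqrt{K/a}$ so that the left side is at most $g_i$ everywhere. Multiply this inequality by $\zeta=(\underline s-s_i)_+$, integrate against $\nu_i$, and subtract \eqref{eq:coord}. This gives $\int((\zeta')^2+U''\zeta^2)\dd\nu_i\le0$, so $\zeta=0$. Therefore
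\[
s_i\ge\sigma\quad\text{on }[\xi,\infty),\qquad\xi:=M+15\ell,\qquad i=1,\dots,k .
\]

\emph{Step 2: The mass of the tail.} On $[\xi,\xi+1/M]$ we have $x-M\le16M/a$. Using (b), $M^2/a\ge1$ and $\varphi(M)=\varphi(M_0)e^{-M_0^2/(2a)}$, we get
\[
\nu_1([\xi,\infty))\ge\frac{\varphi(M)}Me^{-CM^2/a}\ge\frac1{kK}e^{-CM^2/a}.
\]
The half-space $D=\{x_1+\dots+x_k\ge k\xi\}$ has measure at least $\nu_1([\xi,\infty))^k$. By \eqref{eq:param}, $\nu(D)^{1/r}\ge cK^{-1/r}$.

\emph{Step 3: The test function.} The conditional measure $\nu(\cdot\,|\,D)$ is log-concave. By symmetry, each of $x_1,\dots,x_k$ has conditional mean at least $\xi$. So $\nu(x_i\ge\xi\,|\,D)\ge1/e$ by \ref{F3}. Apply Lemma~\ref{le:dual} to admissible functions $h=\eta(x_1+\dots+x_k)$ with $0\le\eta'\le1$, and let $\eta'$ tend pointwise to $\mathbf 1_{[k\xi,\infty)}$. As $s\ge0$, we obtain
\[
\frac{k\sigma}e\,\nu(D)\le\sum_{i=1}^k\E[s_i\mathbf 1_D]\le L_p(\kappa,d)\sqrt k\,\nu(D)^{1/r'} .
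\]
Hence $L_p(\kappa,d)\ge c\sqrt{k/a}\,K^{1/2-1/r}$. Since $k/a\ge N/6$ and $K\ge\kappa/4$, this is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

It remains to construct $(V,f)$ as in Lemma~\ref{le:tail}. We use the elementary bounds
\begin{equation}\label{eq:gauss}
\int_{M_0}^\infty(t-M_0)^j\varphi(t)\dd t\le\varphi(M_0)\int_0^\infty t^je^{-M_0t}\dd t=\frac{j!}{72kK\,M_0^j},\qquad j=0,1,2 .
\end{equation}

\paragraph{The case $1<\kappa\le4$.} Here $K=a=1$ and $\ell=M$. Take
\[
V(x)=\frac12|x|^2,\qquad f(x)=\frac1\lambda\log\Big(e^{\lambda M}+\sum_{i=1}^ke^{\lambda x_i}\Big),\qquad\lambda=\log(2k).
\]
Then $f$ is admissible, $|\nabla f|\le1$, and $(V,f)$ is cooperative. As $\nu$ is standard Gaussian, (a) and (b) hold. If $x_i\ge M+1$ and the other variables among $x_1,\dots,x_k$ are at most $M$, then $\partial_if\ge2/3$. By \eqref{eq:gauss}, the condition on the other variables has probability at least $71/72$. This gives (c).

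\paragraph{The case $\kappa>4$.} Denote the first $k$ coordinates by $x_1,\dots,x_k$ and the next two by $y,z$. Let $\Gamma$ be the function of Lemma~\ref{le:Gamma}. With $|x|$ the norm of the whole vector, define
\[
V(x)=\frac12|x|^2+\frac K2(y-z)^2+\Gamma(v),\qquad v_0=\sqrt K\,y,\quad v_i=\sqrt a\,(x_i-M),\qquad f(x)=y .
\]
The spring between $y$ and $z$ makes $y$ fluctuate on the scale $K^{-1/2}$, yet does not resist a common shift of $y$ and $z$. Through $\Gamma$, such a shift moves a soft barrier in the tail of every $x_i$ by $\sqrt{K/a}$ times as much.

By Lemma~\ref{le:Gamma} and $a\le K$, we have $V\in\cV(1,1+3K)$ with $1+3K<\kappa$, and $(V,f)$ is cooperative. By uniqueness of the optimizer, $\nu_1=\dots=\nu_k=:e^{-U}$.

\emph{Step 1: The barrier is rarely reached.} The identities $\E\partial_zV=\E\partial_yV=0$ follow from \eqref{eq:stat}. Since $\partial_0\Gamma\le0$, they read
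\begin{equation}\label{eq:means}
\E z=\frac K{K+1}\E y,\qquad\frac{2K+1}{K+1}\E y=\sqrt K\,\E|\partial_0\Gamma| .
\end{equation}
In particular, $\E z\ge0$. Then \eqref{eq:stat} gives $U_y'(y)\le(K+1)y$, and $\partial_i\Gamma\ge0$ gives $U'(x)\ge x$. Comparing likelihood ratios, $\nu_y$ stochastically dominates $\cN(0,1/(K+1))$, while $\nu_i$ is dominated by $\cN(0,1)$ for $i\le k$. By independence and $\sqrt aM=\sqrt{a+1}\,M_0$, the variable $(v_i-v_0)_+$ is stochastically dominated by $\sqrt{a+1}\,(g-M_0)_+$ with $g$ standard Gaussian. As $a+1\le2M_0^2$, \eqref{eq:gauss} yields
\begin{equation}\label{eq:rare}
\sum_{i=1}^k\mathbb P(v_i>v_0)\le\frac1{72K},\qquad\sum_{i=1}^k\E(v_i-v_0)_+^j\le\frac1{18K}\quad(j=1,2).
\end{equation}
By \eqref{eq:means}, \eqref{eq:rare} and Lemma~\ref{le:Gamma}(i), $0\le\E v_0\le K\E|\partial_0\Gamma|\le1$. Since $U_y''\ge K$, the variance of $v_0$ is at most $1$. Hence
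\begin{equation}\label{eq:v0}
\E v_0^2\le2 .
\end{equation}

\emph{Step 2: Conditions (a) and (b).} Clearly $U''\le1+a\le2a$. For $x\ge M$, Lemma~\ref{le:Gamma}(i) and \eqref{eq:v0} give
\[
U'(x)\le x+a(x-M)+\sqrt{2a},
\]
which is at most $33M$ on $[M,M+15\ell]$. Next, $e^{-U(x)}\propto\varphi(x)e^{-P(x)}$ with $P(x)=\E[\Gamma\,|\,x_1=x]\ge0$, so $e^{-U}\ge\varphi e^{-P}$. By Lemma~\ref{le:Gamma}(i), \eqref{eq:rare} and \eqref{eq:v0},
\[
P(x)\le\tfrac1{36}+a(x-M)^2+\E v_0^2\le3+a(x-M)^2 .
\]

\emph{Step 3: Condition (c).} Let $s=s^f$, and let $\zeta$ be the constant field $e_y+e_z$. Then $\cB(s,\zeta)=1$ and $\cB(s,s)=\E s_y$. By Lemma~\ref{le:Gamma}(ii) and \eqref{eq:rare}, $\cB(\zeta,\zeta)=2+K\E\partial_{00}\Gamma\le3$. The Cauchy--Schwarz inequality gives $\E s_y\ge1/3$. Also, $\E s_y^2\le\cB(s,s)=\E s_y$ gives $\E s_y^2\le1$.

Fix $i\le k$. The event
\[
O_i=\{v_0\le12\text{ and }v_j\le v_0\text{ for all }j\ne0,i\}
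\]
does not depend on $x_i$. By \eqref{eq:rare} and \eqref{eq:v0}, its complement has probability at most $1/36$. Hence $\E[s_y\mathbf 1_{O_i}]\ge\frac13-\frac16=\frac16$.

Let $x_i\ge M+14\ell$. Then $v_i\ge14$, because $\sqrt a\,\ell\ge1$. By Lemma~\ref{le:Gamma}(iii), $-\partial_{iy}V=\sqrt{Ka}/2$ on $O_i$. Keeping only this contribution in \eqref{eq:coord}, we obtain $g_i(x_i)\ge\sqrt{Ka}/12$. Lemma~\ref{le:tail} now completes the proof.\qed

\subsection{Proof of Proposition~\ref{pr:LSI}}

With $\psi$ as in Lemma~\ref{le:Gamma}, let
\[
V(x)=\frac K2(x_1-x_2)^2+\psi(|x_1+x_2|-1)+\frac{|x|^2}{2K},\qquad f(x)=x_1+x_2,\qquad\tilde V=V-\eps f .
\]
The even function $t\mapsto\psi(|t|-1)$ is convex with second derivative $1$ outside $[-2,2]$. It therefore differs from a strongly convex function by a bounded one. So $V$ and $\tilde V$ are bounded perturbations of strongly convex potentials, with constants independent of $K$ and $\eps$. The Bakry--\'Emery and Holley--Stroock criteria \cite{BGL} give the log-Sobolev inequalities.

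The optimizer $\nu$ for $V$ is centered by symmetry, and $U_i''\ge K$. Thus $\mathbb P(|x_1+x_2|>1)\le2/K$. The constant field $\zeta=(1,1)$ satisfies $\cB(\zeta,\zeta)\le10/K$ and $\cB(s^f,\zeta)=2$, whence $\chi(f,f)\ge2K/5$. By Lemma~\ref{le:response} and $|\nabla f|=\sqrt2$,
\[
\frac{\cW_2(\nu^\eps,\nu)}{\|\nabla\tilde V-\nabla V\|_{L^2(\nu^\eps)}}\ge\frac1{2\eps}\int f\dd(\nu^\eps-\nu)\ge\frac K5-o(1).\tag*{\qedsymbol}
\]

\section{Technical Lemmas}\label{se:tech}

The first lemma is a form of Rosenthal's inequality with the $r/\log r$ growth found in \cite{JSZ}. The proof uses the product bound of Lata\l a \cite{Latala}.

\begin{lemma}\label{le:ros}
Let $2\le r<\infty$ and $b\ge1$. Let $X=(X_1,\dots,X_d)$ have independent components with $\E|X|^2\le1$ and $\sum_i\E|X_i|^r\le b^r$. Then
\[
(\E|X|^r)^{1/r}\le5b\,\big(1+r/\log(br)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $q=r/2$, $\xi_i=X_i^2$ and $t=2b^2\max\{1,q/\log(eb^2q)\}$. Since $\sum_i\xi_i\le t\prod_i(1+\xi_i/t)$, independence gives
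\[
\E|X|^r\le t^q\exp\Big(\sum_i\E\big[(1+\xi_i/t)^q-1\big]\Big).
\]
If $\xi\le2b^2$, convexity gives $(1+\xi/t)^q-1\le\frac\xi{2b^2}e^{2b^2q/t}\le\frac{eq}2\xi$. If $\xi>2b^2$, then $(1+\xi/t)^q\le\xi^q/b^r$. The sum in the exponent is therefore at most $eq/2+1$, and $(\E|X|^r)^{2/r}\le e^{e/2+1}t\le11t$. Finally, $t\le2b^2(1+r/\log(br))$.
\end{proof}

The second lemma constructs the barrier. It is a smooth substitute for half the squared distance to the cone $\{v:v_i\le v_0\text{ for all }i\}$. Its Hessian stays bounded however many constraints are violated.

\begin{lemma}\label{le:Gamma}
Let $\psi\in\cC^2(\R)$ vanish on $(-\infty,0]$ and satisfy $\psi''(t)=\min\{t,1\}$ for $t\ge0$. For $v=(v_0,\dots,v_k)$, set
\[
\Gamma(v)=\min_{t\in\R}\Big\{\frac12(t-v_0)^2+\sum_{i=1}^k\psi(v_i-t)\Big\}.
\]
Then $\Gamma\in\cC^2(\R^{k+1})$, and the following hold, where $i$ ranges over $1,\dots,k$.
\begin{enumerate}[label=(\roman*)]
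\item $0\le\Gamma\le\frac12\sum_i(v_i-v_0)_+^2$, \ $0\le\partial_i\Gamma\le(v_i-v_0)_+$, and $\partial_0\Gamma=-\sum_i\partial_i\Gamma$.
\item $0\preceq\nabla^2\Gamma\preceq\Id$, all off-diagonal entries of $\nabla^2\Gamma$ are nonpositive, and $\partial_{00}\Gamma\le\sum_i\mathbf 1_{\{v_i>v_0\}}$.
\item If $v_i\ge v_0+2$ and $v_j\le v_0$ for all $j\ne0,i$, then $\partial_{0i}\Gamma=-1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $0\le\psi'(t)\le t_+$. The minimizer $t=t(v)$ solves $t-v_0=\sum_i\psi'(v_i-t)$. Hence $t\ge v_0$, and $t$ is $\cC^1$ by the implicit function theorem. We have $\partial_0\Gamma=v_0-t$ and $\partial_i\Gamma=\psi'(v_i-t)$, and (i) follows.

Let $c_0=1$ and $c_i=\psi''(v_i-t)\in[0,1]$. Differentiating once more gives
\[
\nabla^2\Gamma=\operatorname{diag}(c_0,\dots,c_k)-\frac{(c_jc_l)_{0\le j,l\le k}}{c_0+\dots+c_k}.
\]
This matrix is nonnegative definite by the Cauchy--Schwarz inequality. The rest of (ii) is immediate, as $c_i=0$ when $v_i\le v_0$.

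In the situation of (iii), $c_j=0$ for $j\ne0,i$, and $t-v_0=\psi'(v_i-t)\le(v_i-t)_+$. Since $v_i-v_0\ge2$, this forces $v_i-t\ge1$. Thus $c_i=1$ and $\partial_{0i}\Gamma=-1/2$.
\end{proof}

\end{document}
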